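\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\M}{\mathcal M}
\newcommand{\dG}{d\Gamma}
\newcommand{\oh}{\widehat H}
\newcommand{\hi}{H_{\rm I}}
\newcommand{\gr}{\varphi_{\rm g}}
\newcommand{\dm}{\,d\mu(k)}

\title{A short proof of the regularity criteria\\ for ground states of quantum field models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The criteria of Arai, Hirokawa and Hiroshima for regularities of ground states are proved, in all orders, by an induction that uses the kernel of the annihilation operator in one variable only. Asymptotic fields and a priori bounds on powers of the field energy are not used, and five of the original assumptions are removed.
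\end{abstract}

\section{Introduction}
Let $H$ be the Hamiltonian of a quantum system coupled to a Bose field, and let $E$ be the bottom of its spectrum. A ground state is a unit vector $\gr$ with $H\gr=E\gr$. If the bosons are massless, finite energy does not force a finite expected number of bosons. One therefore asks whether $\gr$ lies in the domain of a given power of the number operator $N$, or of another second quantization $\dG(G)$. Such properties are called regularities of $\gr$.

Arai, Hirokawa and Hiroshima \cite{AHH} answered this question for a general class of models. Their main result has two parts. Theorem 2.8 of \cite{AHH} expresses $\|\dG(G)^{1/2}\gr\|^2$ by an integral involving one resolvent of $H$. Theorem 4.5 expresses the $n$th factorial moment of $N$ by an integral involving $n$ resolvents. (Numbers refer to the preprint of September 2004.) The proofs use asymptotic annihilation operators, Carleman operators and expansions in orthonormal bases; see also \cite{Ho1,Ho2,Hi2}. They require an absolutely continuous one-boson energy, decay in time and, in higher orders, bounds on powers of the field energy.

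A more direct route is the pull-through formula for the kernel $a(k)$ of the annihilation operator, which comes from constructive field theory \cite{Ro,Fr}. For concrete models its first order version is proved in \cite{Ge,DG,BD}, and by a short computation with weak commutators in \cite{Ta1,Ta2}. Higher order versions are due to Hiroshima \cite{Hi1} for the Pauli--Fierz model, and to Dam and M{\o}ller \cite[Appendix D]{DM} for spin-boson type models. The latter is the work closest to ours. There one forms $a(k_1)\cdots a(k_n)\gr$, which at first is only a sequence of functions. One develops a calculus on a space of such sequences, and then shows that the result returns to the Fock space and to the domain of the Hamiltonian.

We argue in the opposite direction. The pull-through recursion is taken as the \emph{definition} of vectors $\kappa(k_1,\dots,k_n)$, starting from $\gr$ when $n=0$. They exist for every value of the variables, and they lie in $D(H)$ by construction. With $k_1,\dots,k_n$ held fixed, we then verify that
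\begin{equation}\label{intro}
a(k)\,\kappa(k_1,\dots,k_n)=-g\,\kappa(k,k_1,\dots,k_n)\qquad\text{for a.e. }k,
\end{equation}
where $g$ is the coupling constant. Thus $a(k)$ is applied only once at a time, and only to a vector of $D(H)$. No products of annihilation operators occur, and neither a calculus on an enlarged space nor a domain estimate is needed. Both parts of the theorem follow from \eqref{intro} and Tonelli's theorem.

The recursion itself and Lemma \ref{kernel} below are known. For $n=0$, our verification of \eqref{intro} is the weak commutator argument of \cite{Ta1,Ta2}, carried out in the abstract setting. So for the first order part taken alone, our proof is much shorter than that of \cite{AHH} but not essentially different from that argument. The simplification over the known proofs concerns the theorem as a whole: all higher orders follow from the first order lemma by a few further lines (Lemma \ref{ladder}).

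Section 2 introduces the model and proves the first order criterion. Section 3 deduces the condition for absence of ground states. Section 4 proves the criterion in all higher orders, and Section 5 applies it to the generalized spin boson (GSB) model. Section 6 and the Appendix check that our assumptions follow from those of \cite{AHH}. No result of \cite{AHH} is used.

\section{Regularities of ground states: first order}
\subsection{Fock space and annihilation kernels}
Let $\HH$ be a separable Hilbert space, and let $(M,\mu)$ be a $\sigma$-finite measure space with $L^2(M)$ separable. The state space is the tensor product of $\HH$ with the boson Fock space over $L^2(M)$, that is,
\[
\F:=\bigoplus_{m=0}^\infty L^2_{\rm sym}(M^m;\HH),
\]
with vectors $\Phi=\{\Phi^{(m)}\}_{m\ge0}$. Scalar products are linear in the second argument. We omit identity factors in tensor products, and we put $\|X\Phi\|:=\infty$ when $\Phi\notin D(X)$.

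For a measurable $G:M\to[0,\infty)$, the operator $\dG(G)$ multiplies $\Phi^{(m)}$ by $G(k_1)+\cdots+G(k_m)$. We set $N:=\dG(1)$ and
\[
N_0:=1,\qquad N_n:=N(N-1)\cdots(N-n+1)\ge0 .
\]
For almost every $k\in M$ define
\[
(a(k)\Phi)^{(m)}:=\sqrt{m+1}\,\Phi^{(m+1)}(k,\cdot),\qquad m\ge0 .
\]
For $f\in L^2(M)$, the annihilation operator is given on its maximal domain by $(a(f)\Phi)^{(m)}:=\int\overline{f(k)}(a(k)\Phi)^{(m)}\dm$. Its adjoint $a^*(f)$ has the same domain and satisfies $\|a^*(f)\Phi\|^2=\|a(f)\Phi\|^2+\|f\|^2\|\Phi\|^2$.

The one-boson energy is a measurable function $S:M\to(0,\infty)$. Our test functions are the elements of
\[
\M:=\{f\in L^2(M)\mid Sf,\ S^{-1/2}f\in L^2(M)\}.
\]

\begin{lemma}\label{kernel}
Let $\Phi\in D(\dG(S)^{1/2})$. Then $a(k)\Phi\in\F$ for almost every $k$. For all $G$ as above and all $n\ge0$ we have, in $[0,\infty]$,
\begin{align}
\|\dG(G)^{1/2}\Phi\|^2&=\int_M G(k)\|a(k)\Phi\|^2\dm,\label{t1}\\
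\|N_{n+1}^{1/2}\Phi\|^2&=\int_M\|N_n^{1/2}a(k)\Phi\|^2\dm.\label{t2}
\end{align}
For $f\in\M$ we have $\Phi\in D(a(f))$ and
\begin{equation}\label{smear}
a(f)\Phi=\int_M\overline{f(k)}\,a(k)\Phi\dm .
\end{equation}
\end{lemma}
\begin{proof}
By symmetry and Tonelli's theorem,
\[
\int_{M^{m+1}}\sum_{j=1}^{m+1}G(k_j)\,\|\Phi^{(m+1)}\|_\HH^2\,d\mu^{\otimes(m+1)}
=\int_M G(k)\|(a(k)\Phi)^{(m)}\|^2\dm .
\]
Summing over $m$ gives \eqref{t1}, and the case $G=S$ gives the first assertion. Taking $G=1$ and summing with the weight $m(m-1)\cdots(m-n+1)$ gives \eqref{t2}. Finally, by the Schwarz inequality,
\begin{equation}\label{bound}
\int_M|f(k)|\,\|a(k)\Phi\|\dm\le\|S^{-1/2}f\|\,\|\dG(S)^{1/2}\Phi\|,
\end{equation}
which gives \eqref{smear}.
\end{proof}

\subsection{Hamiltonians}
Let $A$ be a self-adjoint operator on $\HH$ that is bounded from below. Put $H_0:=A+\dG(S)$, with domain the intersection of the two domains in $\F$. Let $\hi$ be a symmetric operator with $D(H_0)\subset D(\hi)$, and put
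\[
H:=H_0+g\hi,\qquad g\in\mathbb R\setminus\{0\}.
\]
The trivial case $g=0$ is discussed in Section 6. We make two assumptions.
\begin{description}
\item[(C.1)] $H$ is self-adjoint on $D(H_0)$ and bounded from below.
\item[(C.2)] There are operators $T(k)$ in $\F$ with $D(H)\subset D(T(k))$ for almost every $k$, such that $T(\cdot)\Phi$ is weakly measurable and
\[
(a^*(f)\Psi,\hi\Phi)-(\hi\Psi,a(f)\Phi)=\int_M\overline{f(k)}\,(\Psi,T(k)\Phi)\dm
\]
for all $\Psi,\Phi\in D(H)$ and $f\in\M$.
\end{description}
Whenever an assumption holds for almost every point, we delete the exceptional null set from $M$. We write $E:=\inf\sigma(H)$ and $\oh:=H-E\ge0$.

\begin{lemma}\label{comm}
Assume (C.1) and (C.2). For $\Psi,\Phi\in D(H)$, $f\in\M$ and $\lambda\in\mathbb R$,
\begin{multline}\label{weak}
(a^*(f)\Psi,(\oh+\lambda)\Phi)\\
=\int_M\overline{f(k)}\Big\{\big((\oh+\lambda+S(k))\Psi,a(k)\Phi\big)+g(\Psi,T(k)\Phi)\Big\}\dm .
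\end{multline}
\end{lemma}
\begin{proof}
The definitions give $(a(k)H_0\Phi)^{(m)}=(H_0+S(k))(a(k)\Phi)^{(m)}$ for almost every $k$. Take the scalar product with $f(k)\Psi^{(m)}$, integrate over $k$ and sum over $m$. The result is
\[
(a^*(f)\Psi,H_0\Phi)=\int_M\overline{f(k)}\big((H_0+S(k))\Psi,a(k)\Phi\big)\dm ,
\]
where absolute convergence follows from \eqref{bound} for $f$ and for $Sf$. Now add the contributions of $g\hi$ and $\lambda-E$, using (C.2) and \eqref{smear}.
\end{proof}

\subsection{The first order criterion}
The next lemma serves for all orders.

\begin{lemma}\label{key}
Assume (C.1) and (C.2). Let $\Phi\in D(H)$ and $\lambda\ge0$. Suppose that $Y:M\to\F$ satisfies
\begin{equation}\label{Y}
(a^*(f)\Psi,(\oh+\lambda)\Phi)=\int_M\overline{f(k)}\,(\Psi,Y(k))\dm
\end{equation}
for all $\Psi\in D(H)$ and $f\in\M$. Then, for almost every $k$,
\[
a(k)\Phi=(\oh+\lambda+S(k))^{-1}\big(Y(k)-gT(k)\Phi\big).
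\]
\end{lemma}
\begin{proof}
Let $z(k)$ be the left-hand side minus the right-hand side. Subtracting \eqref{Y} from \eqref{weak} gives
\[
\int_M\overline{f(k)}\big((\oh+\lambda+S(k))\Psi,z(k)\big)\dm=0 .
\]
We may take for $f$ the indicator of any set of finite measure on which $S$ and $1/S$ are bounded. Hence, for each $\Psi$, the scalar product vanishes almost everywhere. Let $\Psi$ run through a countable set $\mathcal D$ that is dense in $D(H)$ for the graph norm. Then, for almost every $k$, the vector $z(k)$ is orthogonal to $(\oh+\lambda+S(k))\mathcal D$. This set is dense in $\F$, because $\lambda+S(k)>0$. So $z(k)=0$.
\end{proof}

From now on $\gr$ is a ground state of $H$.

\begin{theorem}\label{first}
Assume (C.1) and (C.2), and let $G:M\to[0,\infty)$ be measurable. The following conditions are equivalent.
\begin{description}
\item[(1)] $\gr\in D(\dG(G)^{1/2})$.
\item[(2)] $\int_MG(k)\|(\oh+S(k))^{-1}T(k)\gr\|^2\dm<\infty$.
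\end{description}
More precisely, in $[0,\infty]$,
\begin{equation}\label{id1}
\|\dG(G)^{1/2}\gr\|^2=g^2\int_MG(k)\|(\oh+S(k))^{-1}T(k)\gr\|^2\dm .
\end{equation}
\end{theorem}
\begin{proof}
Since $\oh\gr=0$, Lemma \ref{key} applies with $\Phi=\gr$, $\lambda=0$ and $Y=0$. It gives $a(k)\gr=-g(\oh+S(k))^{-1}T(k)\gr$. Insert this in \eqref{t1}.
\end{proof}

\begin{corollary}\label{reg}
Assume (C.1) and (C.2). If $\sqrt G\,\|T(\cdot)\gr\|/S\in L^2(M)$, then $\gr\in D(\dG(G)^{1/2})$.
\end{corollary}
\begin{proof}
Use $\|(\oh+S(k))^{-1}\|\le1/S(k)$ in \eqref{id1}.
\end{proof}

\section{Absence of regular ground states}
\begin{theorem}\label{absence}
Assume (C.1) and (C.2). Every ground state $\gr$ in $D(\dG(G)^{1/2})$ satisfies $\sqrt G\,(\gr,T(\cdot)\gr)/S\in L^2(M)$.
\end{theorem}
\begin{proof}
Since $(\oh+S(k))^{-1}\gr=\gr/S(k)$, the Schwarz inequality gives
\[
|(\gr,T(k)\gr)|/S(k)\le\|(\oh+S(k))^{-1}T(k)\gr\| .
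\]
Now apply Theorem \ref{first}.
\end{proof}

\section{Regularities of ground states: higher orders}
In this section we also require that $T(k)$ commute weakly with the annihilation operators.
\begin{description}
\item[(C.3)] For almost every $k$ we have $D(H)\subset D(T(k)^*)$ and
\[
(a^*(f)\Psi,T(k)\Phi)=(T(k)^*\Psi,a(f)\Phi),\qquad \Psi,\Phi\in D(H),\ f\in\M .
\]
\end{description}
For $K=(k_1,\dots,k_n)\in M^n$, put $S(K):=S(k_1)+\cdots+S(k_n)$, and let $K_j$ be $K$ with its $j$th entry omitted. For the empty tuple put $S(\emptyset):=0$. Define vectors of $D(H)$ recursively by
\begin{equation}\label{def}
\kappa(\emptyset):=\gr,\qquad
\kappa(K):=(\oh+S(K))^{-1}\sum_{j=1}^nT(k_j)\kappa(K_j).
\end{equation}
Unfolding the recursion gives a sum over the permutations $\sigma$ of $\{1,\dots,n\}$:
\[
\kappa(K)=\sum_\sigma R_1^\sigma T(k_{\sigma(1)})\cdots R_n^\sigma T(k_{\sigma(n)})\gr,
\qquad R_i^\sigma:=\Big(\oh+\sum_{j=i}^nS(k_{\sigma(j)})\Big)^{-1}.
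\]
This is the vector that occurs in \cite[Theorem 4.5]{AHH}.

\begin{remark}\label{meas}
The function $\kappa$ is measurable on $M^n$. Indeed, since $\F$ is separable, it suffices to test measurability against the dense set $D(H)$. For $\Psi\in D(H)$, the function $T(\cdot)^*\Psi$ is thus measurable by (C.2). If $\kappa$ is measurable on $M^{n-1}$, then $(\Psi,T(k_j)\kappa(K_j))=(T(k_j)^*\Psi,\kappa(K_j))$ is measurable on $M^n$. Finally, the resolvent in \eqref{def} is norm continuous in $S(K)>0$.
\end{remark}

\begin{lemma}\label{ladder}
Assume (C.1)--(C.3). For every $n\ge0$ and every $K\in M^n$,
\[
a(k)\kappa(K)=-g\,\kappa(k,K)\qquad\text{for almost every }k .
\]
\end{lemma}
\begin{proof}
We use induction on $n$. The case $n=0$ was obtained in the proof of Theorem \ref{first}. Let $n\ge1$, $\Psi\in D(H)$ and $f\in\M$. By \eqref{def} and (C.3), and then by \eqref{smear} and the induction hypothesis,
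\begin{align*}
(a^*(f)\Psi,(\oh+S(K))\kappa(K))
&=\sum_{j=1}^n\big(T(k_j)^*\Psi,a(f)\kappa(K_j)\big)\\
&=\int_M\overline{f(k)}\Big(\Psi,-g\sum_{j=1}^nT(k_j)\kappa(k,K_j)\Big)\dm .
\end{align*}
This is \eqref{Y} with $\Phi=\kappa(K)$ and $\lambda=S(K)$. So Lemma \ref{key} gives
\[
a(k)\kappa(K)=-g\,(\oh+S(K)+S(k))^{-1}\Big(T(k)\kappa(K)+\sum_{j=1}^nT(k_j)\kappa(k,K_j)\Big).
\]
By \eqref{def}, the right-hand side is $-g\,\kappa(k,K)$.
\end{proof}

\begin{theorem}\label{higher}
Assume (C.1)--(C.3), and let $n\ge1$. The following conditions are equivalent.
\begin{description}
\item[(1)] $\gr\in D(N_n^{1/2})$.
\item[(2)] $\int_{M^n}\|\kappa(K)\|^2\,d\mu^{\otimes n}(K)<\infty$.
\end{description}
More precisely, in $[0,\infty]$,
\begin{equation}\label{id2}
\|N_n^{1/2}\gr\|^2=g^{2n}\int_{M^n}\|\kappa(K)\|^2\,d\mu^{\otimes n}(K).
\end{equation}
\end{theorem}
\begin{proof}
By \eqref{t2} and Lemma \ref{ladder}, for every tuple $K$ and every $r\ge0$,
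\[
\|N_{r+1}^{1/2}\kappa(K)\|^2=g^2\int_M\|N_r^{1/2}\kappa(k,K)\|^2\dm .
\]
Apply this $n$ times, starting from $\kappa(\emptyset)=\gr$. By Remark \ref{meas} and Tonelli's theorem, the iterated integral so obtained is the right-hand side of \eqref{id2}.
\end{proof}

One further assumption makes all these integrals finite.
\begin{description}
\item[(C.4)] There is a nonnegative $b\in L^2(M)$ such that, for almost every $k$,
\[
\|(\oh+S(k))^{-1}T(k)\Phi\|\le b(k)\|\Phi\|,\qquad\Phi\in D(H).
\]
\end{description}

\begin{theorem}\label{moments}
Assume (C.1)--(C.4). For every $n\ge1$ we have $\gr\in D(N^{n/2})$ and $\|N_n^{1/2}\gr\|\le n!\,(|g|\,\|b\|)^n$.
\end{theorem}
\begin{proof}
Since $S(K)\ge S(k_j)$, the spectral theorem gives $\|(\oh+S(K))^{-1}\Xi\|\le\|(\oh+S(k_j))^{-1}\Xi\|$ for all $\Xi\in\F$. Hence $\|\kappa(K)\|\le\sum_jb(k_j)\|\kappa(K_j)\|$, and by induction $\|\kappa(K)\|\le n!\,b(k_1)\cdots b(k_n)$. The bound now follows from \eqref{id2}. For integers $m\ge n$ we have $m-n+1\ge m/n$. Therefore $N^n\le n^n(1+N_n)$, and $\gr\in D(N^{n/2})$.
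\end{proof}

\section{Application to GSB models}
Let $M=\mathbb R^\nu$ with Lebesgue measure, and write $\omega$ for $S$. Put $\hat A:=A-\inf\sigma(A)$. For $j=1,\dots,J$, let $B_j$ be a closed symmetric operator on $\HH$ with $D(\hat A^{1/2})\subset D(B_j)$, and let $\lambda_j,\lambda_j/\sqrt\omega\in L^2(\mathbb R^\nu)$. The GSB interaction $\hi$ is the closure of
\[
\frac1{\sqrt2}\sum_{j=1}^JB_j\otimes\big(a^*(\lambda_j)+a(\lambda_j)\big).
\]
By the closed graph theorem and \eqref{bound}, it is bounded relative to $(\hat A+1)^{1/2}\otimes(\dG(\omega)+1)^{1/2}$, and hence relative to $H_0$. So (C.1) holds at least for small $|g|$.

\begin{theorem}\label{gsb}
Suppose that the GSB Hamiltonian satisfies (C.1), and that $\lambda_j/\omega\in L^2(\mathbb R^\nu)$ for all $j$. Then every ground state lies in $\bigcap_{n\ge1}D(N^n)$.
\end{theorem}
\begin{proof}
Put $T(k):=2^{-1/2}\sum_j\lambda_j(k)B_j$ on $D(H)$. Its adjoint extends the operator $2^{-1/2}\sum_j\overline{\lambda_j(k)}B_j$ on $D(H)$. Let $\Psi$ and $\Phi$ be finite sums of vectors $u\otimes\psi$, where $u\in D(A)$ and $\psi\in D(\dG(\omega))$ has finitely many bosons. For such vectors, the identity in (C.2) is the canonical commutation relation. The identity in (C.3) holds because $B_j$ and $a(f)$ act on different factors. These vectors form a core for $H_0$, and $\hi$, $B_j$, $a(f)$, $a^*(f)$ are all $H_0$-bounded. So both identities extend to $D(H)$.

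With $c:=\max_j\|B_j(\oh+1)^{-1}\|<\infty$ we have
\[
\|T(k)^*(\oh+\omega(k))^{-1}\|\le c\sum_{j=1}^J|\lambda_j(k)|\Big(1+\frac1{\omega(k)}\Big).
\]
The right-hand side is square integrable, so (C.4) follows by taking adjoints. Now apply Theorem \ref{moments}.
\end{proof}

\begin{remark}
The corresponding result \cite[Theorem 5.17]{AHH} assumes smoothness of $\omega$ and $\lambda_j$, ultraviolet conditions on $\lambda_j$, bounds on multiple commutators of $A$ and $B_j$, and a smallness condition on the coupling that depends on $n$. None of these is needed here.
\end{remark}

\section{Concluding remarks}
\subsection{Comparison of the assumptions}
The labels (A.1)--(A.5) and (H.1)--(H.5) are those of \cite{AHH}. Assumption (A.1) is the bound $\|\hi\Psi\|\le a\|H_0\Psi\|+b\|\Psi\|$, used for $|g|a<1$. It implies (C.1) by the Kato--Rellich theorem \cite[Theorem X.12]{RS}. Assumption (A.2) is (C.2). Thus Theorem \ref{first}, Corollary \ref{reg} and Theorem \ref{absence} contain Theorem 2.8, Corollary 2.9 and Theorem 3.1 of \cite{AHH}.

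Assumption (H.1), together with the boundedness statement in (H.4), implies (C.3); this is Lemma \ref{app} below. Assumption (H.5) implies (C.4). Thus Theorems \ref{higher} and \ref{moments} contain Theorems 4.5 and 4.6 of \cite{AHH}, where $N_n^{1/2}$ is written $\prod_{j=1}^n(N-j+1)^{1/2}$.

We have not used absolute continuity of $S$ (A.3), the decay conditions (A.4) and (H.3), the integrability condition (A.5), or the bound (H.2) on powers of $\dG(S)$.

\subsection{Two tacit conventions}
We have made explicit two conditions that are tacit in \cite{AHH}. Neither can be omitted.

The first is $g\ne0$. For $g=0$, Lemma \ref{key} gives $a(k)\gr=0$. So $\gr$ contains no bosons, and \eqref{id1} and \eqref{id2} hold with the convention $0\cdot\infty=0$. The integrals, however, may diverge. This happens for $G=1$, $\HH=\mathbb C$ and $\hi=a^*(v)+a(v)$, where $v,v/\sqrt S\in L^2(M)$ and $v/S\notin L^2(M)$.

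The second is separability of $\HH$, which \cite[Remark 2.5]{AHH} uses to pass from weak to strong measurability. To see that it is needed, take $M=[1,2]$ with Lebesgue measure, $S(k)=k$, and $\HH=\ell^2([1,2])$ with basis $\{e_k\}$. Let $A=0$, $\hi=0$ and $T(k)u=(e_1,u)e_k$. Each matrix element of $T(k)$ vanishes outside a countable set of $k$, so (C.2) holds. But \eqref{id1} fails for $G=1$ and the ground state $\{e_1,0,0,\dots\}$.

\section{Appendix}
The following lemma is needed only to derive (C.3) from the assumptions of \cite{AHH}. Condition (i) is part of (H.4). Condition (ii) is (H.1), read in the weakest way: the null set may depend on $f$ and $\Phi$.

\begin{lemma}\label{app}
Assume (C.1), (C.2) and the following conditions.
\begin{description}
\item[(i)] For almost every $k$, the operator $(\oh+S(k))^{-1}T(k)$ has a bounded extension $C(k)$.
\item[(ii)] For each $f\in\M$ and $\Phi\in D(H)$, the vectors $a(f)T(k)\Phi$ and $T(k)a(f)\Phi$ are defined and equal for almost every $k$.
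\end{description}
Then (C.3) holds.
\end{lemma}
\begin{proof}
For $\Psi\in D(H)$ and $\Xi\in D(T(k))$ we have
\[
(\Psi,T(k)\Xi)=\big(C(k)^*(\oh+S(k))\Psi,\Xi\big),
\]
so $D(H)\subset D(T(k)^*)$. By (ii), the identity in (C.3) then holds for all $\Psi\in D(H)$, for $k$ outside a null set depending on $f$ and $\Phi$.

Since $T(k)^*$ is densely defined, $T(k)$ is closable. It is therefore $H$-bounded by the closed graph theorem. By this and \eqref{bound}, both sides of the identity are continuous in $(f,\Phi)$, for the norm $\|f\|+\|S^{-1/2}f\|$ on $\M$ and the graph norm on $D(H)$. Both normed spaces are separable. Hence one null set serves for all $f$ and $\Phi$.
\end{proof}

\end{document}
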